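# Formation of the chiral soliton lattice beyond the thin-wall approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

The chiral soliton lattice (CSL) can form from the vacuum by the nucleation of domain-wall disks bounded by string loops. The known bounce action contains an undetermined string tension and fails when the disk is smaller than the wall thickness. We remove both limitations. Using the integrability of the sine-Gordon equation, we obtain the tension $T=\pi f^2\ln(0.544\ldots/mr_c)$, with the constant in closed form. We also enclose the action of a disk of any size between two explicit functions. We then treat the renormalizable complex scalar model, with quartic coupling $\lambda$, without any thin-defect approximation. We prove that a least-action bounce exists for every magnetic field between the CSL threshold and the spinodal field $B_{\rm sp}$, and that its action is at least $(\pi^2/8\lambda)(B_{\rm sp}/B)^2$. At weak coupling, tunneling therefore never loses its exponential suppression. Prompt formation starts instead with a classical instability at $B_{\rm sp}$, well below the previously proposed critical field.

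## 1 Introduction

The CSL is a periodic stack of sine-Gordon domain walls. It is the ground state of a pseudo-Nambu-Goldstone boson of mass $m$ and decay constant $f$ at chemical potential $\mu$, once the magnetic field exceeds $B_{\rm DW}=16\pi mf^2/\mu$ [3,4]. Above this value the wall tension

$$\sigma=8mf^2-\frac{\mu B}{2\pi}\tag{1}$$

is negative.

Higaki, Kamada and Nishimura [1] studied how this state is reached from the vacuum. Describing a wall disk and its bounding string by Nambu-Goto actions, they found a rate proportional to $e^{-\mathcal B}$, with

$$\mathcal B=\frac{16\pi T^3}{3\sigma^2},\qquad T\simeq4\pi f^2\ln\frac{R_c}{r_c}.\tag{2}$$

Setting $\mathcal B=1$, they concluded that nucleation is unsuppressed above

$$B_c=B_{\rm DW}\Big[1+\frac{4\pi^2f}{\sqrt3\,m}\Big(\ln\frac{R_c}{r_c}\Big)^{3/2}\Big].\tag{3}$$

They left the cutoff $R_c$ undetermined, and noted that $B_c$ lies outside the range of the thin-wall approximation.

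Eto and Nitta [2] obtained the same form of $\mathcal B$, which goes back to the decay of metastable walls [5]. They extracted $T$ numerically at one mass ratio in a complex scalar model. More recently, Ookouchi [6] computed the static energy of a finite disk in a quadratic dual theory, which omits the nonlinearity of the cosine potential. Real-time crystallization [7] and dislocations in the QCD lattice [8] have also been studied. To our knowledge, the nonlinear bounce action beyond thin walls has not been obtained analytically, and eq. (3) has not been tested against a bound in the field theory.

In this paper we obtain three results.

1. The cutoff is $R_c=0.544\ldots/m$, given exactly by eq. (23). This value is implicit in a conjecture of Lukyanov and Zamolodchikov on soliton form factors [9]. We derive it from the classical field equation.
2. For a thin string and a wall of any thickness, the disk action obeys the explicit two-sided bound (14).
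3. In the model of ref. [2], every bounce obeys $\mathcal B\ge(\pi^2/8\lambda)(B_{\rm sp}/B)^2$ up to the spinodal, eq. (33). A least-action bounce exists throughout $B_{\rm DW}<B<B_{\rm sp}$.

The first two results hold at leading order in an expansion in the string core size. The third is proved for the full classical action.

Section 2 introduces the model, constructs the wall-string action and evaluates the bounce. Section 3 discusses QCD and axion-like particles (ALPs), and Section 4 concludes.

## 2 Nucleation rate of the chiral soliton lattice

### 2.1 The model and the stability of its vacuum

A wall can end only where the order parameter vanishes, so the radial mode is needed. We use the renormalizable model of ref. [2], with its parameters defined at the uniform vacuum:

$$\mathcal L=\frac12|\partial_\mu\Phi|^2-\frac\lambda4(|\Phi|^2-f^2)^2-\frac{m^2}2|\Phi-f|^2+q\,{\rm Im}(\Phi^*\partial_z\Phi),\qquad q=\frac{\mu B}{4\pi^2f^2}.\tag{4}$$

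For $\Phi=fe^{i\phi}$ this is the sine-Gordon Lagrangian of ref. [1]. As in refs. [1,2], $q>0$ is a fixed background. When $|\Phi|$ varies, the last term is not a total derivative and it enters the field equation.

Define $M^2=2\lambda f^2$ and $m_h^2=M^2+m^2$, and write $\Phi=f(1+w)$ with $w=a+ib$. Let $x_\perp\in\mathbb R^3$ denote Euclidean time together with the two directions normal to the magnetic field. The Euclidean action is $S=f^2(\mathcal K+\mathcal U)$, where

$$\mathcal K=\frac12\int d^4x\,|\nabla_\perp w|^2,\qquad \mathcal U=\int d^3x_\perp\,W[w(x_\perp,\cdot)],\tag{5}$$

$$W[w]=\int dz\Big[\frac12|w'|^2+\frac{m^2}2|w|^2+\frac{M^2}8(2a+|w|^2)^2-2q\,ab'\Big].\tag{6}$$

A prime denotes $\partial_z$. The kink $w=e^{i\phi}-1$ with $\phi=4\arctan e^{mz}$ has $f^2W=\sigma$.

Small fluctuations about $w=0$ obey

$$(p^2-\omega^2+m_h^2)(p^2-\omega^2+m^2)=4q^2p_z^2 .$$

A growing mode exists precisely when $2q>m+m_h$, that is, above

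$$B_{\rm sp}=\frac{2\pi^2f^2(m+m_h)}{\mu}.\tag{7}$$

This is the Landau criterion for the model. The instability first appears at $p_z^2=mm_h$. Above $B_{\rm sp}$, the largest growth rate $\Omega$ is given by

$$\Omega^2=\frac{[4q^2-(m_h+m)^2]\,[4q^2-(m_h-m)^2]}{16q^2}.\tag{8}$$

We thus study tunneling for $B_{\rm DW}<B<B_{\rm sp}$. This range is wide when $m\ll M$.

### 2.2 Action for the wall-string system

We take the string worldsheet to be the sphere $|x_\perp|=R$ at $z=0$. In this subsection the core is thin compared with $R$, $1/m$ and $1/q$. No relation between $R$ and the wall thickness $1/m$ is assumed.

We define $r_c$ by writing the energy per unit length of a straight global string, within a radius $\rho\gg1/M$, as $\pi f^2\ln(\rho/r_c)$. The known vortex profile [11] gives $r_c\simeq0.966/M$ for eq. (4). Outside the core $|\Phi|=f$, up to corrections that change the action at relative second order in the core size, times logarithms. The core energy is then included by cutting off the phase gradient at distance $r_c$.

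#### 2.2.1 A disk of arbitrary radius

By reflection symmetry it suffices to consider $z>0$. There $u=2\pi-\phi$ equals $\pi$ on the ball $|x_\perp|<R$, $z=0$, and vanishes on the rest of that plane and at infinity. The magnetic term counts the lines along $z$ that pierce the ball. Completing the square in the remaining terms gives

$$S(R)=\frac{4\pi}3\sigma R^3+S_{\rm edge},\qquad S_{\rm edge}=\min_u f^2\!\int_{z>0}\!d^4x\Big[|\nabla_\perp u|^2+\Big(u'+2m\sin\frac u2\Big)^2\Big].\tag{9}$$

We write $S_{\rm edge}=4\pi^2f^2R^2\Lambda(R)$, so that $\pi f^2\Lambda$ is an effective tension.

The nonlinear minimization can be bracketed by two linear ones. Define $v$ by $\tan(u/4)=e^{-mz}\tan(v/4)$. It has the same boundary values at $z=0$, and the integrand becomes exactly $J^2|\nabla v|^2$, with

$$J=\frac{1+\tan^2(v/4)}{e^{mz}+e^{-mz}\tan^2(v/4)}.$$

For all $v$ we have $J\ge e^{-mz}$. For $0\le v\le\pi$ we have $J\le{\rm sech}\,mz$. Hence $S_{\rm edge}$ lies between the minima of the quadratic functionals with weights $e^{-2mz}$ and ${\rm sech}^2mz$. The minimizer of the second lies in $[0,\pi]$ by the maximum principle, so it is an admissible trial function.

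For transverse momentum $k$, let $\omega_m=\sqrt{k^2+m^2}$. The minimizing modes of the two problems are

$$e^{-(\omega_m-m)z},\qquad e^{-\omega_mz}\Big(\cosh mz+\frac m{\omega_m}\sinh mz\Big).$$

Let $\hat\chi$ be the Fourier transform of the indicator function of the ball. The slopes of these modes at $z=0$ give

$$\int\!\frac{d^3k}{(2\pi)^3}(\omega_m-m)|\hat\chi|^2\ \le\ \frac{S_{\rm edge}}{\pi^2f^2}\ \le\ \int\!\frac{d^3k}{(2\pi)^3}\frac{k^2}{\omega_m}|\hat\chi|^2 .\tag{10}$$

The lower kernel is that of the quadratic theory of ref. [6] with its area term removed. All three expressions have the same core divergence, because the weights tend to one at the core.

The right-hand side is a double integral over the sphere of $\hat n\cdot\hat n'\,mK_1(md)/(2\pi^2d)$. Here $d$ is the chord length and $\hat n\cdot\hat n'=1-d^2/2R^2$. The correct cutoff is $d>r_c$, since it reproduces the standard energy $2\pi f^2\ln(D/r_c)$ of two straight, opposite strings at distance $D$ when $m=0$. The upper bound on $\Lambda$ is therefore

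$$\Lambda_+=\int_{r_c}^{2R}dd\;mK_1(md)\Big(1-\frac{d^2}{2R^2}\Big)=\ln\frac1{mr_c}+h(mR),\tag{11}$$

$$h(x)=\ln2-\gamma_E+K_0(2x)+\frac{2K_1(2x)}x-\frac1{x^2}.\tag{12}$$

The function $h$ is increasing, since $h'(x)=2[x^{-3}-K_3(2x)]>0$.

For the lower bound we use the identity

$$\omega_m-m=m\int_m^\infty\frac{dm'}{m'^2}\,\frac{k^2}{\omega_{m'}}.\tag{13}$$

It expresses the lower bound as an average of $\Lambda_+$ over masses $m'\ge m$. The average of $\ln(m'/m)$ is one, and $h(m'R)\ge h(mR)$. We conclude that, for every $mR$,

$$\boxed{\ \ln\frac1{mr_c}+h(mR)-1\ \le\ \Lambda(R)\ \le\ \ln\frac1{mr_c}+h(mR).\ }\tag{14}$$

The two bounds in eq. (10) coincide as $mR\to0$, which gives $\Lambda\to\ln(2R/r_c)-1$. We next determine the opposite limit exactly.

#### 2.2.2 Exact tension of a straight edge

For $mR\gg1$ the edge is straight, and $\Lambda\to\ln(1/mr_c)+c$ for some constant $c$. We set $m=1$ and use coordinates $x=\rho\cos\vartheta$, $z=\rho\sin\vartheta$ on the upper half-plane, with the wall along $x>0$.

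It is useful to generalize the boundary data to $u=\alpha$ for $x>0$ and $u=0$ for $x<0$, where $0<\alpha<\pi$. The minimizer solves $\nabla^2u=\sin u$ and behaves as $\alpha(1-\vartheta/\pi)+O(\rho)$ near the origin. It approaches the kink profile $u_z=-2\sin(u/2)$ exponentially along the wall, and the vacuum elsewhere. Its finite energy is

$$e(\alpha)=\lim_{\epsilon\to0,\,L\to\infty}\Big\{\int_{\rho>\epsilon,\,x<L}\!dx\,dz\Big[\tfrac12|\nabla u|^2+1-\cos u\Big]-4L\Big(1-\cos\frac\alpha2\Big)+\frac{\alpha^2}{2\pi}\ln\epsilon\Big\}.$$

Then $e(0)=0$ and $c=2e(\pi)/\pi$. Varying $\alpha$ leaves only a boundary term:

$$\frac{de}{d\alpha}=\lim\Big\{-\int_\epsilon^Lu_z(x,0)\,dx-2L\sin\frac\alpha2+\frac\alpha\pi\ln\epsilon\Big\}.\tag{15}$$

We compute this flux from a connection coefficient of the Lax pair, in the spirit of refs. [12,13]. The equation $\nabla^2u=\sin u$ is the compatibility condition of

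$$\begin{aligned}\partial_\rho\Psi&=\Big[-\frac{u_\vartheta}{4\rho}\sigma_3+\frac12\sum_\pm\cosh\Big(\beta+i\vartheta\pm\frac{iu}2\Big)\sigma_\pm\Big]\Psi,\\ \partial_\vartheta\Psi&=\Big[\frac{\rho u_\rho}4\sigma_3+\frac{i\rho}2\sum_\pm\sinh\Big(\beta+i\vartheta\pm\frac{iu}2\Big)\sigma_\pm\Big]\Psi,\end{aligned}\tag{16}$$

where $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$. On the kink, and also on the vacuum, direct substitution verifies the solution

$$\Psi^{(0)}=\frac{e^{-\frac\rho2\cosh(\beta+i\vartheta)}}{\cosh(\gamma-i\alpha/4)}\begin{pmatrix}\cosh(\gamma+iu/4)\\-\cosh(\gamma-iu/4)\end{pmatrix},\qquad\gamma=\frac\beta2+\frac{i\pi}4 .\tag{17}$$

For $-\pi\le{\rm Im}\,\beta\le0$, it decays along the rays with $|\vartheta+{\rm Im}\,\beta|<\pi/2$. Let $\Psi$ be the solution that approaches $\Psi^{(0)}$ along these rays. It is analytic in $\beta$.

Near the origin $-u_\vartheta/4\rho\simeq\nu/\rho$ with $\nu=\alpha/4\pi$, so

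$$\Psi_2\simeq-F(\beta)\,\rho^{-\nu}.$$

The angular equation shows that $F$ does not depend on $\vartheta$. Two properties determine it.

*Phase on the edges of the strip.* On the rays $\vartheta=0$ and $\vartheta=\pi$ the field $u$ is constant. With $A=-u_\vartheta/4\rho$, eq. (16) becomes

$$(\partial_\rho-A)(\partial_\rho+A)\Psi_2=\frac14\Big(\cosh^2\beta-\sin^2\frac u2\Big)\Psi_2 .\tag{18}$$

The coefficient on the right is positive on both edges of the strip. Take the decaying solution $\psi$ that is positive at large $\rho$, where $(\partial_\rho+A)\psi<0$. Integration toward the origin preserves both signs and increases $\psi\exp\int^\rho A$. Thus $F$ does not vanish on either edge, and its phase is that of the normalization in eq. (17). For real $\beta$ this gives $F(\beta)>0$ and

$$\arg F(\beta-i\pi)=\int_0^\infty\frac{dt}t\,\sin\beta t\;\frac{\sinh\frac{(\pi+\alpha)t}2-\sinh\frac{\pi t}2}{\sinh\pi t}.\tag{19}$$

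Here we used

$$\arg\cosh\Big(\frac\beta2+i\varphi\Big)=\int_0^\infty\frac{dt}{t}\,\sin\beta t\,\frac{\sinh2\varphi t}{\sinh\pi t},\qquad|\varphi|<\frac\pi2 .$$

*Behavior at the ends of the strip.* For ${\rm Re}\,\beta\to\pm\infty$, take the ray $\vartheta=-{\rm Im}\,\beta$ and remove the phases in eq. (16) by writing $\Psi=e^{\pm iu\sigma_3/4}\tilde\Psi$. Only the region $\rho\sim e^{-|{\rm Re}\,\beta|}$ affects $F$ at leading order. There $\tilde\Psi_2$ is proportional to $\sqrt{2k\rho/\pi}\,K_{\nu+1/2}(k\rho)$ with $k=e^{|{\rm Re}\,\beta|}/4$. Its small-$\rho$ form gives, throughout the strip,

$$F(\beta)\simeq\frac{\Gamma(\frac12+\nu)}{\sqrt\pi}\Big(\frac{e^{\pm\beta}}8\Big)^{-\nu}.\tag{20}$$

By eqs. (19) and (20), the phase of $F$ has no net winding around the strip. Hence $F$ has no zeros there, and

$$\ln F=\ln\frac{8^\nu\,\Gamma(\frac12+\nu)}{\sqrt\pi}+\int_0^\infty\frac{dt}t\Big[\cos\beta t\;\frac{\sinh\frac{(\pi+\alpha)t}2-\sinh\frac{\pi t}2}{\sinh^2\pi t}-\frac{2\nu}{\pi t}\Big].\tag{21}$$

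Indeed, the difference of the two sides is analytic, real on both edges and vanishing at both ends, so it is zero.

Now take $\beta_*=i(\alpha-\pi)/2$. On the positive axis the coefficient of $\sigma_-$ in the radial equation vanishes, so $\partial_x\Psi_2=u_z\Psi_2/4$. Also $\cosh\beta_*=\sin(\alpha/2)$. Integrating from $\epsilon$ to $L$ and comparing with eq. (15), we find

$$\frac{de}{d\alpha}=4\ln F(\beta_*).\tag{22}$$

The integral over $\alpha$ can be done under the $t$ integral:

$$c=32\int_{1/2}^{3/4}\!\ln\Gamma(y)\,dy-4\ln\pi+3\ln2+\frac8\pi\int_0^\infty\frac{dt}t\Big[\frac\pi{2\sinh\pi t}-\frac1{2t}+\frac{\tanh^2(\pi t/2)}{4t}\Big].$$

The remaining integrals are standard:

$$\int_0^\infty\frac{dy}y\Big(\frac1{\sinh y}-\frac1y\Big)=-\ln2,\qquad\int_0^\infty\frac{\tanh^2y}{y^2}\,dy=\frac{14\zeta(3)}{\pi^2},$$

$$32\int_{1/2}^{3/4}\ln\Gamma(y)\,dy=4\ln\pi+\frac{16}3\ln2-12\ln A_G-\frac{8G}\pi .$$

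Here $A_G$ is Glaisher's constant and $G$ is Catalan's constant. The tension is therefore

$$\boxed{\ T=\pi f^2\ln\frac{e^c}{mr_c},\qquad c=\frac{13}3\ln2-12\ln A_G-\frac{8G}\pi+\frac{14\zeta(3)}{\pi^2}=-0.6088\ldots\ }\tag{23}$$

Thus $R_c=0.544/m$, and in the model (4) we have $T=\pi f^2\ln(0.563\,M/m)$. The coefficient of the logarithm is a quarter of the estimate in eq. (2). At equal logarithms, this lowers $\mathcal B$ by a factor of 64.

There are three checks.

- For small $\alpha$, eq. (22) gives $2e=(\alpha^2/\pi)(\ln2-\gamma_E-1)$. This equals the result of the linear problem with kernel $\omega_m-m$.
- The classical limit of the normalization conjectured in eq. (3.1) of ref. [9], for unit topological charge and zero spin, is
$$c=\ln4+\frac{14\zeta(3)}{\pi^2}-\int_0^\infty\frac{dt}t\Big[\frac{4(e^{-t}-1)}{t\sinh2t}+\frac2t-e^{-2t}\Big].$$
This evaluates to eq. (23).
- Ref. [2] uses $f^2\simeq2v^2$ and $M/m=10$, for which eq. (23) gives $T\simeq10.9\,v^2$ with no adjustable parameter. Its fits in $2+1$ dimensions range from $11.6\,v^2$ to $12.2\,v^2$, about ten percent higher.

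### 2.3 Calculation of the decay rate

#### 2.3.1 Nucleation of a single disk

The exponent for a single disk is

$$\mathcal B=\max_R\Big[4\pi^2f^2R^2\Lambda(R)-\frac{4\pi}3|\sigma|R^3\Big].\tag{24}$$

Inserting the two sides of eq. (14) encloses $\mathcal B$ for all $B\ll B_{\rm sp}$, in a band of relative width about $3/\Lambda$. This includes the crossover $mR\sim1$. Very close to threshold, where $B/B_{\rm DW}-1\lesssim m^2/M^2$, the radial-mode correction to $\sigma$ must also be kept. On either side of the crossover the constant in $\Lambda$ is known exactly.

*Weak fields.* Put $\Lambda_\infty=\ln(e^c/mr_c)$ and $\Delta=B/B_{\rm DW}-1$. The radius is given by $mR=\pi\Lambda_\infty/4\Delta$, which is large for $\Delta\ll\Lambda_\infty$. The integrand of eq. (9) is localized within $1/m$ of the edge, so $\Lambda=\Lambda_\infty+O(1/mR)$. Hence

$$\mathcal B=\frac{\pi^4}{12}\,\frac{f^2}{m^2}\,\frac{\Lambda_\infty^3}{\Delta^2}\Big[1+O\Big(\frac\Delta{\Lambda_\infty^2}\Big)\Big].\tag{25}$$

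*Strong fields.* For $mR\ll1$ we undo the completion of the square and expand about the massless solution. That solution falls off as the inverse cube of the distance, so the potential contributes only $O(f^2m^2R^4)$:

$$S(R)=4\pi^2f^2R^2\Big(\ln\frac{2R}{r_c}-1\Big)-\frac{8\pi^2}3f^2qR^3+O(f^2m^2R^4).$$

The problem has become that of a vortex loop in a uniform current [10]. The maximum is at $R=X/q$, where $X>1$ solves the second equation below:

$$\mathcal B=\frac{64\pi^6f^6}{3\mu^2B^2}\,X^2\Big(X-\frac32\Big)\Big[1+O\Big(\frac{m^2R^2}X\Big)\Big],\qquad X-\ln X=\ln\frac2{\sqrt e\,qr_c}.\tag{26}$$

This holds for $XB_{\rm DW}\ll B\ll B_{\rm sp}$. Here the string tension does depend on the magnetic field, through the size of the loop.

#### 2.3.2 Fields up to the spinodal

As $B$ approaches $B_{\rm sp}$, the loop shrinks to the size of its core and eq. (26) fails. At an ordinary spinodal the bounce action tends to zero, so one might expect unsuppressed nucleation there. We now prove that this does not happen.

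We assume only $m>0$ and $\lambda>0$. By a bounce we mean a smooth nonzero stationary point of $S$ with $w\in H^1(\mathbb R^4)$ [14]. No symmetry or string structure is assumed.

*A one-dimensional inequality.* First set $B=B_{\rm sp}$ and use units with $m_h=1$. Define

$$\kappa=\frac m{m_h},\qquad g=\frac{1-\kappa^2}2=\frac{M^2}2,\qquad\xi=a'+\kappa b,\qquad\eta=b'-a .$$

Since $2q=1+\kappa$, integration by parts gives

$$W=\int dz\Big[\frac12\xi^2+\frac12\eta^2+g\,a|w|^2+\frac g4|w|^4\Big].$$

Only the cubic term can be negative, and it can be rewritten to be linear in $\xi$ and $\eta$. Substituting $a=b'-\eta$ and $a'=\xi-\kappa b$, we have

$$\int ab^2=-\int\eta b^2,\qquad\int a^3=-2\int ab\xi+2\kappa\int ab^2-\int\eta a^2 .$$

With $P=a^2+(1+2\kappa)b^2$, this yields the identity

$$W=\int dz\Big[\frac12\xi^2-2g\,ab\xi+\frac{\kappa^2}2\eta^2+g(\eta^2-\eta P)+\frac g4|w|^4\Big].\tag{27}$$

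We apply the three pointwise relations

$$\tfrac13\xi^2-2g\,ab\xi\ge-3g^2a^2b^2,\qquad\eta^2-\eta P\ge-\tfrac14P^2,\qquad P^2-|w|^4=4\kappa b^2\big[a^2+(1+\kappa)b^2\big].$$

The negative terms add up to $-gb^2[(3g+\kappa)a^2+(1+\kappa)\kappa b^2]$. Both $3g+\kappa$ and $1+\kappa$ are at most 2. Writing $\|\cdot\|$ for the $L^2(dz)$ norm,

$$W\ge\frac16\|\xi\|^2+\frac{\kappa^2}2\|\eta\|^2-2g\|b\|^2\sup_zI,\qquad I=a^2+\kappa b^2 .\tag{28}$$

The function $I$ vanishes at both ends and obeys $I'=2a\xi+2\kappa b\eta$. Therefore

$$\sup_z I\le\|a\|\,\|\xi\|+\kappa\|b\|\,\|\eta\| .$$

Inserting this in eq. (28) and minimizing over $\|\xi\|$ and $\kappa\|\eta\|$, we obtain

$$W\ge-2g^2\|b\|^4\big(3\|a\|^2+\|b\|^2\big)\ge-\frac{M^4}2\|w\|^6 .\tag{29}$$

Now let $s=B/B_{\rm sp}\le1$. The model with masses $sm$ and $sM$ is exactly at its spinodal for this field. Its functional differs from ours by $1-s^2$ times the nonnegative potential. Hence

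$$W\ge-\frac{s^4M^4}2\|w\|^6+\frac{(1-s^2)m^2}2\|w\|^2 .\tag{30}$$

*The bound on the action.* Put $n(x_\perp)=\|w(x_\perp,\cdot)\|$. The Cauchy-Schwarz inequality gives $\int|\nabla n|^2\le2\mathcal K$. The sharp Sobolev inequality on $\mathbb R^3$ [16] states that

$$\int n^6\le\frac{16}{27\pi^4}\Big(\int|\nabla n|^2\Big)^3 .$$

Integrating eq. (30) over $x_\perp$ then gives

$$-\mathcal U\le\frac{64s^4M^4}{27\pi^4}\,\mathcal K^3 .\tag{31}$$

A dilation of $x_\perp$ by $\ell$ multiplies $\mathcal K$ by $\ell$ and $\mathcal U$ by $\ell^3$. Every bounce thus satisfies the Derrick identity

$$\mathcal K+3\mathcal U=0,\qquad\mathcal B=\tfrac23f^2\mathcal K>0 .\tag{32}$$

Combining eqs. (31) and (32) gives $\mathcal K\ge3\pi^2/(8s^2M^2)$. With $M^2=2\lambda f^2$, we arrive at

$$\boxed{\ \mathcal B\ \ge\ \frac{\pi^2}{8\lambda}\Big(\frac{B_{\rm sp}}B\Big)^2\qquad\text{for every bounce and all }B\le B_{\rm sp}.\ }\tag{33}$$

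*Existence of a least-action bounce.* Let $B_{\rm DW}<B<B_{\rm sp}$. We follow the constrained minimization of refs. [15,17,19], for which eq. (30) supplies the required control.

A kink filling a large ball, cut off in a shell of fixed width, has $\mathcal U<0$ because $\sigma<0$. We may therefore define

$$\tau=\inf\{\mathcal K:\ \mathcal U=-1\}.$$

Equation (31) gives $\tau>0$. By dilation, $\mathcal K\ge\tau(-\mathcal U)_+^{1/3}$ for all $w$, where $(\cdot)_+$ is the positive part.

Take a minimizing sequence $w_j$. Equation (30) and the Sobolev inequality bound it in $L^2(\mathbb R^4)$. Equation (6) then bounds $w_j'$, so the sequence is bounded in $H^1$.

The quadratic and quartic parts of $\mathcal U$ are nonnegative, so $\mathcal U=-1$ keeps the $L^3$ norm of $w_j$ away from zero. By Lions' lemma [18], a subsequence converges after translations, weakly and almost everywhere, to some $w\ne0$. By the Brezis-Lieb lemma [17], both $\mathcal K$ and $\mathcal U$ split in the limit into their values on $w$ and on $w_j-w$. With $y=-\mathcal U[w]$, this gives

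$$\tau\ge\mathcal K[w]+\tau(1-y)_+^{1/3}\ge\tau\big[y_+^{1/3}+(1-y)_+^{1/3}\big].$$

Since $\mathcal K[w]>0$, the first inequality excludes $y\le0$. The second then forces $y=1$, so $w$ is a minimizer.

This $w$ also minimizes $\mathcal K-\tau(-\mathcal U)_+^{1/3}$, so it solves $\delta\mathcal K+(\tau/3)\delta\mathcal U=0$. It is smooth by elliptic regularity. Dilating by $\ell=\sqrt{\tau/3}$ produces a bounce of action $2f^2(\tau/3)^{3/2}$. By eq. (32), any other bounce has $\mathcal K\ge\tau(\mathcal K/3)^{1/3}$, and hence at least this action.

The minimizer is $O(3)$ symmetric, by the reflection argument of ref. [19]. For each direction in $x_\perp$ there is a normal hyperplane that bisects $\mathcal U$. Reflecting either half produces a minimizer, which equals $w$ by unique continuation. Three orthogonal hyperplanes fix a center of inversion. Every hyperplane through this center then bisects $\mathcal U$, and so is a plane of symmetry.

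The bound (33) has a simple interpretation. The soft mode at the spinodal has nonzero wave number, so it has no cubic self-coupling. Its leading interaction is quartic, and in four dimensions a quartic interaction gives a scale-independent bounce action.

## 3 Implications for specific systems

### 3.1 QCD

The model (4) has a $U(1)$ order parameter, whereas the pions take values in $SU(2)$. Ref. [1] identified this as a possible loophole. It prevents us from applying our formulas directly to QCD.

In chiral perturbation theory the magnetic term is part of $\mu_BN_B$, where $N_B$ is the gauged topological baryon number [3,8]. For a smooth field that approaches the vacuum rapidly, $N_B$ is an integer winding number. It vanishes on every configuration continuously connected to the vacuum. A finite disk created in this way carries the opposite baryon number on its rim and gains nothing from $\mu_B$.

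The leading-order energy of such configurations is positive, so there is no escape point for tunneling. Formation of the pion CSL requires a supply of baryon number, which we have not modeled.

### 3.2 Axion-like particles

For an ALP with a Peccei-Quinn field described by eq. (4), we set $f=f_a$ and $m=m_a$, and take $\mu$ to be the effective chemical potential $\mu_V$ of ref. [1]. For $m_a\ll M$,

$$B_{\rm sp}\simeq28\,\frac{\sqrt\lambda\,f_a^3}{\mu_V},\qquad\frac{B_c}{B_{\rm sp}}\simeq\frac{41}{\sqrt\lambda}\Big(\ln\frac{R_c}{r_c}\Big)^{3/2}.\tag{34}$$

For a perturbative coupling, the field $B_c$ of eq. (3) lies far inside the region where the vacuum is already classically unstable. Below the spinodal, eq. (33) shows that the criterion $\mathcal B\le1$ is never met if $\lambda<\pi^2/8$.

Well below the spinodal the suppression is much stronger than this bound. Equation (26) becomes

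$$\mathcal B\simeq\frac{8\pi^2}{3\lambda}\Big(\frac{B_{\rm sp}}B\Big)^2X^2\Big(X-\frac32\Big),\qquad X-\ln X=\ln\frac{2.51\,B_{\rm sp}}B .\tag{35}$$

At $B=0.1B_{\rm sp}$ this gives $X\simeq4.8$ and $\mathcal B\simeq2\times10^5/\lambda$. The scale $\mu_VB\sim f_a^3$ suggested in ref. [1] for prompt formation thus survives for $\lambda$ of order one. The threshold, however, is $B_{\rm sp}$, and the mechanism is the classical growth (8) of a modulated mode.

## 4 Conclusion and discussion

We have extended the nucleation exponent of the CSL from the thin-wall regime to the whole range in which the vacuum is metastable. For $m\ll M$ the results are as follows.

| Magnetic field | Result |
|---|---|
| $B/B_{\rm DW}-1\ll\Lambda_\infty$ | Eq. (25), with the exact tension (23) |
| Any $B\ll B_{\rm sp}$, including the crossover | Eq. (24), enclosed by eq. (14) |
| $XB_{\rm DW}\ll B\ll B_{\rm sp}$ | Eq. (26) |
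| All $B_{\rm DW}<B<B_{\rm sp}$ | A least-action $O(3)$ bounce exists and obeys eq. (33) |
| $B>B_{\rm sp}$ | Classical instability with growth rate (8) |

The first three rows give the action of a single disk and depend on the ultraviolet theory only through $r_c$. As in refs. [1,2], we take this disk to be the dominant bounce, but we have not proved that it is. The bound (33) does not rely on this identification.

The last two rows are specific to the renormalizable model (4). The constant in eq. (33) is not optimal, and the bound is uninformative at strong coupling. We have not computed the fluctuation prefactor, or the rate at which further walls enter an existing lattice. Finally, the proof of eq. (33) uses all three transverse Euclidean dimensions. It gives no corresponding lower limit on the thermal barrier, which would be needed for cosmological applications.

## References

1. T. Higaki, K. Kamada and K. Nishimura, *Formation of chiral soliton lattice*, arXiv:2207.00212.
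2. M. Eto and M. Nitta, *Quantum nucleation of topological solitons*, arXiv:2207.00211.
3. D. T. Son and M. A. Stephanov, Phys. Rev. D **77** (2008) 014021.
4. T. Brauner and N. Yamamoto, JHEP **04** (2017) 132.
5. J. Preskill and A. Vilenkin, *Decay of metastable topological defects*, arXiv:hep-ph/9209210.
6. Y. Ookouchi, *Higher-form description of chiral soliton lattice*, arXiv:2609.32212.
7. M. Eto, K. Nishimura and M. Nitta, *Dislocations and crystallization dynamics of chiral soliton lattices* (2025).
8. P. Copinger, M. Eto and M. Nitta, *Dislocations in QCD: superconductivity and anomaly-induced persistent current*, arXiv:2612.30535.
9. S. Lukyanov and A. Zamolodchikov, *Form factors of soliton-creating operators in the sine-Gordon model*, arXiv:hep-th/0102079.
10. H.-C. Kao and K. Lee, *Quantum nucleation of vortex string loops*, arXiv:hep-th/9503200.
11. V. L. Ginzburg and L. P. Pitaevskii, Sov. Phys. JETP **7** (1958) 858.
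12. S. Lukyanov and A. Zamolodchikov, JHEP **07** (2010) 008.
13. A. S. Fokas, J. Lenells and B. Pelloni, J. Nonlinear Sci. **23** (2013) 241.
14. S. Coleman, Phys. Rev. D **15** (1977) 2929.
15. S. Coleman, V. Glaser and A. Martin, Commun. Math. Phys. **58** (1978) 211.
16. G. Talenti, Ann. Mat. Pura Appl. **110** (1976) 353.
17. H. Brezis and E. H. Lieb, Proc. Amer. Math. Soc. **88** (1983) 486; Commun. Math. Phys. **96** (1984) 97.
18. P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1** (1984) 223.
19. O. Lopes, J. Differential Equations **124** (1996) 378; M. Mariş, Arch. Ration. Mech. Anal. **192** (2009) 311; M. Mariş, Ann. of Math. **178** (2013) 107.
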